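\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\conn}{\mathsf{conn}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\err}{\mathsf{err}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short construction of facility coresets for \textsc{$k$-Median} in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of planar \textsc{$k$-Median} consists of an $n$-vertex planar graph with edge lengths, a set of clients, a set of facilities, and a budget $k$. The goal is to open at most $k$ facilities so that the total distance from the clients to their nearest open facilities is as small as possible. Cohen-Addad, Pilipczuk, and Pilipczuk showed that in randomized polynomial time one can discard all but $k\cdot(\eps^{-1}\log n)^{\Oh(\eps^{-3})}$ facilities and still retain a $(1+\eps)$-approximate solution.

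We give a short proof of this theorem that uses neither coresets for clients nor Voronoi diagrams. It relies on a constant-factor approximation, Euler's formula, and the triangle inequality. The construction is deterministic and keeps only $k\cdot\eps^{-\Oh(\eps^{-2})}\cdot\log^6 n$ facilities.
\end{abstract}

\section{Introduction}

This paper concerns data reduction for the \textsc{$k$-Median} problem. The input is an $n$-vertex graph $G$ with nonnegative edge lengths, a set $C\subseteq V(G)$ of \emph{clients}, a set $F\subseteq V(G)$ of \emph{facilities}, and a positive integer $k$. A \emph{solution} is a set $D\subseteq F$ with $|D|\leq k$, and its \emph{connection cost} is $\conn(D)=\sum_{c\in C}\dist(c,D)$. We write $\opt$ for the least connection cost of a solution.

In general metrics, $\opt$ can be approximated within a constant factor~\cite{JV}. In planar graphs, Cohen-Addad, Klein, and Mathieu~\cite{CKM} obtained factor $1+\eps$ by local search, with a running time whose exponent grows with $1/\eps$. In pursuit of faster schemes, Cohen-Addad, Pilipczuk, and Pilipczuk~\cite{CPP} constructed a \emph{facility coreset}: a small subset of $F$ that contains a $(1+\eps)$-approximate solution. Their main theorem gives such a set of size $k\cdot(\eps^{-1}\log n)^{\Oh(\eps^{-3})}$, in polynomial time and with constant probability. It matters that this bound is linear in $k$, because their efficient approximation scheme for \textsc{Uniform Facility Location} depends on it.

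Later, Braverman et al.~\cite{BJKW} and Cohen-Addad, Saulpic, and Schwiegelshohn~\cite{CSS} constructed related objects, called centroid sets, in planar graphs. Their size bounds do not involve $n$, but are polynomial in the number of clients, and hence polynomial in $k$ once the clients have been sparsified. We are not aware of an earlier proof of the linear bound other than the original one.

\subparagraph*{Our results.}
We give a short proof of the main theorem of~\cite{CPP}, in a somewhat stronger form.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, for a \textsc{$k$-Median} instance $(G,C,F,k)$ with $G$ planar and for $\eps\in(0,1/2]$, computes a set $F_0\subseteq F$ with
\[
|F_0|\leq k\cdot\eps^{-\Oh(\eps^{-2})}\cdot\log^6 n
\]
that contains a solution of connection cost at most $(1+\eps)\cdot\opt$. The running time is a polynomial whose degree does not depend on $\eps$.
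\end{theorem}

The size bound is at most $k\cdot(\eps^{-1}\log n)^{\Oh(\eps^{-2})}$, so \cite[Theorem~1]{CPP} follows. The applications given in~\cite{CPP} use randomness only through that theorem, so they all become deterministic. We spell out the simplest one.

\begin{corollary}
A $(1+\eps)$-approximate solution to planar \textsc{$k$-Median} can be found in deterministic time $2^{\Oh(k\log k+k\eps^{-2}\log(1/\eps))}\cdot n^{\Oh(1)}$.
\end{corollary}
\begin{proof}
As in~\cite{CPP}, try all solutions contained in $F_0$. There are at most $(|F_0|+1)^k$ of them, and $(\ln n)^{6k}\leq(6k)!\cdot n$.
\end{proof}

\subparagraph*{Our techniques.}
The proof in~\cite{CPP} has three stages. First, the coreset theorem of Feldman and Langberg~\cite{FL} reduces the number of clients to $\Oh(k\eps^{-2}\log n)$. Second, the theory of Voronoi diagrams in planar graphs~\cite{MP,PLW} cuts $G$ into pieces that are bounded by four shortest paths and have no remaining client in their interior. Third, the facilities of each piece are classified by their \emph{profiles}, which are rounded distances to \emph{portals} on the boundary, and one facility per profile is kept.

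We keep the idea of profiles, but observe that \emph{the pieces need not be free of clients}. Let $A$ be a constant-factor approximate solution, and suppose that no piece has a vertex of $A$ in its interior. Replace a facility by another one with the same profile. A client outside the piece is barely affected. A client $c$ inside the piece can first walk to the nearest vertex of $A$, which is outside, and this detour costs at most $2\,\dist(c,A)$. Now, an optimum solution has facilities in only $k$ pieces. So all the detours are affordable provided the clients inside each piece account for at most an $\eps/k$ fraction of $\conn(A)$, and this takes only $\Oh(k/\eps)$ pieces. The first stage is therefore unnecessary.

The other two stages also become simpler. We obtain the pieces by greedily merging faces and count them with Euler's formula, so no diagram is built and no lengths are perturbed. On each boundary path we use equally spaced portals. This replaces the moving window of portals in~\cite{CPP}, and its three-case analysis, by two one-line estimates.

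Several ingredients are adapted from earlier work. Portals on shortest paths are a standard tool~\cite{Thorup}, and rounding at a scale that depends on the facility appears in~\cite{BJKW,CSS}. Moving cheap clients to a constant-factor solution, and charging errors to its cost, is common in constructions of client coresets~\cite{HM,CSS}. Our merging rule is essentially Frederickson's restricted partition~\cite{Fre}, run in the dual graph, and bounding pieces by tree paths goes back to Lipton and Tarjan~\cite{LT}. Relatives of Lemma~\ref{lem:fences} include the light Voronoi pieces obtained by sampling in~\cite{PLW}, the guarding sets of Joret and Rambaud~\cite{JR}, and the separators made of forest paths used by Le~\cite{Le}. None of these results is invoked in the proof.

\section{Preliminaries on approximate solutions and fences}

We assume that $G$ is simple, that $n\geq3$, and that $\opt$ is finite. Apart from textbook facts about planar graphs and shortest paths, we use one external result. A constant-factor approximation is needed in~\cite{CPP} as well.

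\begin{theorem}[Jain and Vazirani~\cite{JV}]\label{thm:apx}
For \textsc{$k$-Median} in an arbitrary metric, a solution of connection cost at most $6\cdot\opt$ can be computed in deterministic polynomial time.
\end{theorem}

If $G$ is disconnected, infinite distances are passed to this algorithm as one sufficiently large number.

\subparagraph*{Spokes and fences.}
Let $T$ be a spanning forest of $G$ in which every tree has a root. The \emph{spoke} of a vertex is the path in $T$ from that vertex to the root of its tree. A \emph{fence} is a set of at most six spokes. The following lemma is the only place where we use planarity.

\begin{lemma}\label{lem:fences}
Let $G$ be a plane triangulation with nonnegative vertex weights $\mu$, and let $T$ be a rooted spanning forest of $G$ with $t$ trees. In polynomial time one can assign a fence $B_f$ to every vertex $f$ so that:
\begin{itemize}
\item[(a)] for every $f$, the set $X_f$ of vertices reachable from $f$ by a path with no vertex on a spoke of $B_f$ satisfies $\mu(X_f)<1$;
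\item[(b)] at most $2t+9\mu(V(G))$ different fences are used.
\end{itemize}
\end{lemma}
\begin{proof}
For every vertex choose an incident face, called its \emph{home}. A \emph{region} is a nonempty set $R$ of faces. Its weight $\mu(R)$ is the total weight of the vertices whose home is in $R$. Its \emph{boundary} $\partial R$ is the set of edges that have a face of $R$ on exactly one side. The edges of $\partial R$ that are not in $T$ are the \emph{doors} of $R$. We first show that
\begin{equation}\label{eq:doors}
\text{every vertex on $\partial R$ lies on the spoke of an endpoint of a door of $R$.}
\end{equation}
Going around a vertex, we enter and leave $R$ equally often, so every vertex meets an even number of edges of $\partial R$. Start at a vertex $v$ on $\partial R$, and move to a child in $T$ along an edge of $\partial R$ for as long as possible. The final vertex $x$ meets at least one edge of $\partial R$, hence at least two. None of them leads to a child of $x$ and at most one leads to its parent, so one of them is a door. As $v$ lies on the spoke of $x$, this proves~\eqref{eq:doors}.

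Now make every face a region of its own, and apply the following rule exhaustively:
\begin{quote}
if two regions share a door, and their union has at most three doors and weight less than $1$, then merge them.
\end{quote}
Every final region has at most three doors. For a vertex $f$ whose home is in the final region $R$, let $B_f$ consist of the spokes of the endpoints of the doors of $R$.

We check (a). By~\eqref{eq:doors}, a path that avoids $B_f$ has no vertex on $\partial R$. If $R$ is a single face, then $f$ itself is on $\partial R$, so $X_f=\emptyset$. Otherwise $\mu(R)<1$. A vertex that is incident to a face of $R$ and is not on $\partial R$ has all its incident faces in $R$. Since adjacent vertices share a face, induction along a path from $f$ shows that this applies to every vertex of $X_f$. Hence $\mu(X_f)\leq\mu(R)<1$.

For (b) it suffices to bound the final number of regions. Let $N$ be the current number of regions and $m$ the current number of edges that are doors. By Euler's formula, initially $N=2n-4$ and $m=(3n-6)-(n-t)$, so $m\leq N+t$. A merge decreases $N$ by one and $m$ by at least one, so this inequality still holds at the end. Each door belongs to two regions, so at most $2(N+t)/3$ final regions have three doors. Thus at least $(N-2t)/3$ of them have at most two.

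We may assume $N>1$. Then every region has a nonempty boundary, and hence a door by~\eqref{eq:doors}. For each region $R$ with at most two doors, pick a region $R'$ that shares a door with it. Their union has at most $2+3-2=3$ doors, yet they were not merged, so
\[
\mu(R)+\mu(R')\geq1.
\]
Sum these inequalities. Each region occurs at most three times: at most once per door in the role of $R'$, and in the role of $R$ only if it has at most two doors. Therefore $(N-2t)/3\leq3\mu(V(G))$, which gives (b).
\end{proof}

\section{The facility coreset}

In this section we prove Theorem~\ref{thm:main}. After rescaling $\eps$, we may assume that $1/\eps$ is an integer with $1/\eps\geq90$, and aim at approximation factor $1+90\eps$.

\subparagraph*{Normalizing the lengths.}
Let $A$ be the solution given by Theorem~\ref{thm:apx}. If $\conn(A)=0$, output $F_0=A$. Otherwise scale the lengths so that $\conn(A)=n$; then $\opt\leq n\leq6\cdot\opt$. Shorten every edge longer than $3n$ to length $3n$, and extend $G$ to a plane triangulation using new edges of length $3n$. A distance that is smaller than $3n$ in either the old or the new graph is the same in both. Hence $\conn(A)$ and $\opt$ are unchanged, and a solution of cost at most $(1+90\eps)\cdot\opt\leq2n$ in the new graph has the same cost in the old one. From now on we work in the new graph, where all distances are at most $3n^2$.

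\subparagraph*{Choosing the fences.}
Write $h(v)=\dist(v,A)$, so that $\sum_{c\in C}h(c)=n$. Let $T$ be a shortest-path forest with root set $A$; that is, the spoke of every vertex $v$ has length $h(v)$. Place weight $1$ on every vertex of $A$, and an additional weight $h(c)\cdot k/(\eps n)$ on every client $c$. The total weight is at most $k+k/\eps$, so Lemma~\ref{lem:fences} uses $\Oh(k/\eps)$ fences. Since each set $X_f$ has weight less than $1$, we have
\begin{equation}\label{eq:light}
A\cap X_f=\emptyset\qquad\text{and}\qquad\sum_{c\in C\cap X_f}h(c)\leq\frac{\eps n}{k}\qquad\text{for all }f\in F.
\end{equation}

\subparagraph*{Profiles on a spoke.}
Let $f$ be a facility and let $Q$ be a spoke with root $a$. The \emph{scale} of $f$ on $Q$ is the least $\rho\in\{1,2,4,\ldots\}$ with $\rho\geq\dist(f,a)$. Group the vertices $u$ of $Q$ with $h(u)<\rho/\eps$ by the value of $\lfloor h(u)/(\eps\rho)\rfloor$, and call the first vertex of each group along $Q$ a \emph{portal}. There are at most $\eps^{-2}$ portals, they depend only on $Q$ and $\rho$, and every vertex of a group is within distance $\eps\rho$ of its portal. The \emph{profile} of $f$ on $Q$ consists of $\rho$ and of the integers $\lfloor\dist(f,p)/(\eps\rho)\rfloor$ for all portals $p$.

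There are $\Oh(\log n)$ possible scales, and every portal $p$ satisfies $\dist(f,p)\leq\rho+h(p)<2\rho/\eps$. So the number of profiles on $Q$ is at most
\begin{equation}\label{eq:count}
\Oh(\log n)\cdot(2\eps^{-2})^{\eps^{-2}}.
\end{equation}
We measure the loss caused by replacing $f$ with the function
\[
\err_f(v)=6\eps\cdot\bigl(\dist(v,f)+h(v)+1\bigr).
\]

\begin{claim}\label{cl:spoke}
If facilities $f$ and $g$ have the same profile on $Q$, then every vertex $u$ of $Q$ satisfies $\dist(u,g)\leq\dist(u,f)+\err_f(u)$.
\end{claim}
\begin{proof}
Let $\rho$ be the common scale, so both $f$ and $g$ are within distance $\rho$ of $a$. If $h(u)\geq\rho/\eps$, then
\[
\dist(u,g)-\dist(u,f)\leq\dist(f,g)\leq2\rho\leq2\eps h(u)\leq\err_f(u).
\]
Otherwise some portal $p$ is within distance $\eps\rho$ of $u$, and
\[
\dist(u,g)\leq\dist(p,g)+\eps\rho\leq\dist(p,f)+2\eps\rho\leq\dist(u,f)+3\eps\rho.
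\]
By the minimality of $\rho$ we have $\rho\leq2\,\dist(f,a)+1\leq2(\dist(u,f)+h(u))+1$, so $3\eps\rho\leq\err_f(u)$.
\end{proof}

\subparagraph*{The set $F_0$.}
Call facilities $f$ and $g$ \emph{equivalent} if $B_f=B_g$ and they have the same profile on each spoke of this fence. Let $F_0$ contain one facility from each equivalence class. This set is computed in polynomial time. There are $\Oh(k/\eps)$ fences with at most six spokes each, so~\eqref{eq:count} gives
\[
|F_0|\leq\Oh(k/\eps)\cdot\Bigl(\Oh(\log n)\cdot(2\eps^{-2})^{\eps^{-2}}\Bigr)^6\leq k\cdot\eps^{-\Oh(\eps^{-2})}\cdot\log^6n.
\]

\subparagraph*{Cost of the replacement.}
It remains to show that $F_0$ contains a good solution. We extend Claim~\ref{cl:spoke} from the fence to the whole graph.

\begin{claim}\label{cl:all}
If $f$ and $g$ are equivalent, then every vertex $v$ satisfies
\[
\dist(v,g)\leq\dist(v,f)+\err_f(v)+
\begin{cases}
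0&\text{if }v\notin X_f,\\
2h(v)&\text{if }v\in X_f.
\end{cases}
\]
\end{claim}
\begin{proof}
If $v\notin X_f$, then a shortest path from $v$ to $f$ has a vertex $u$ on a spoke of $B_f$. From $h(u)\leq\dist(u,v)+h(v)$ and $\dist(v,u)+\dist(u,f)=\dist(v,f)$ we get $\err_f(u)\leq\err_f(v)$. By Claim~\ref{cl:spoke},
\[
\dist(v,g)\leq\dist(v,u)+\dist(u,f)+\err_f(u)\leq\dist(v,f)+\err_f(v).
\]

If $v\in X_f$, let $a$ be a vertex of $A$ nearest to $v$. From $h(a)=0$ and $\dist(a,f)\leq h(v)+\dist(v,f)$ we get $\err_f(a)\leq\err_f(v)$. By~\eqref{eq:light} we have $a\notin X_f$, so the first case applies to $a$ and yields
\[
\dist(v,g)\leq h(v)+\dist(a,f)+\err_f(a)\leq\dist(v,f)+\err_f(v)+2h(v).\qedhere
\]
\end{proof}

Let $D^\star$ be an optimum solution, and obtain $D_0\subseteq F_0$ by replacing each of its facilities with the equivalent member of $F_0$. Then $|D_0|\leq k$. Apply Claim~\ref{cl:all} to every client and the facility that serves it in $D^\star$, and sum. Using~\eqref{eq:light} and $|C|\leq n=\conn(A)\leq6\cdot\opt$, we obtain
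\begin{align*}
\conn(D_0)&\leq\opt+6\eps\bigl(\opt+\conn(A)+|C|\bigr)+\sum_{f\in D^\star}\ \sum_{c\in C\cap X_f}2h(c)\\
&\leq(1+6\eps)\cdot\opt+12\eps n+k\cdot\frac{2\eps n}{k}\ \leq\ (1+90\eps)\cdot\opt.
\end{align*}
This proves Theorem~\ref{thm:main}.

\end{document}
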